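# On the complete system of implications between descriptive forms of countable and dependent Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all propositional relations provable in ZF between the countable and dependent Choice axioms for lightface projective, boldface projective, ordinal-definable, real-ordinal-definable, and arbitrary sets of reals. Every assignment of truth values that respects a short list of elementary implications is realized in a cardinal-preserving model of ZF. All these models are inner models of a single ccc extension of $L$. In particular, for $n\ge2$, each of the following is consistent with ZF:

1. $\mathrm{AC}(\mathrm{OD})\land \mathrm{DC}^-(\Pi^1_{n+1})\land\neg\mathrm{AC}(\mathbf\Pi^1_n)$;
2. $\mathrm{AC}\land\mathrm{DC}(\mathbf\Pi^1_{n-1})\land\mathrm{DC}^-(\Pi^1_n)\land\neg\mathrm{DC}(\Pi^1_n)$;
3. $\mathrm{AC}\land\mathrm{DC}(\mathrm{OD})\land\neg\mathrm{DC}$.

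This strengthens the first main theorem of Kanovei and Lyubetsky on these axioms and answers several of their questions.

MSC 03E25, 03E35 (Primary), 03E15, 03F35 (Secondary).

# I. Introduction and preliminaries

## 1. The main results

By *reals* we mean points of $\mathcal N=\omega^\omega$. A relation $P\subseteq\mathcal N^2$ is *total* if $\operatorname{dom}P=\mathcal N$. A *$P$-path* is a sequence $\langle x_k\rangle_{k<\omega}$ with $P(x_k,x_{k+1})$ for all $k$. For a class $K$ of pointsets we consider three axioms.

- $\mathrm{AC}(K)$: every $P\subseteq\omega\times\mathcal N$ in $K$ with $\operatorname{dom}P=\omega$ has a choice function.
- $\mathrm{DC}^-(K)$: every total $P\in K$ has a path.
- $\mathrm{DC}(K)$: every total $P\in K$ has a path starting at any prescribed real.

Plain AC and DC refer to the class of all pointsets. We write $\Pi^1_n$ for the lightface and $\mathbf\Pi^1_n$ for the boldface classes. OD and ROD are the ordinal-definable and the real-ordinal-definable sets.

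Let $\mathfrak P$ be the set of principles in the following table. The letter is the *kind* of a principle and the index is its *level*.

| level | $\mathsf A$ | $\mathsf B$ | $\mathsf C$ | $\mathsf D$ | $\mathsf E$ |
|---|---|---|---|---|---|
| $2\le n<\omega$ | $\mathrm{AC}(\Pi^1_n)$ | $\mathrm{AC}(\mathbf\Pi^1_n)$ | $\mathrm{DC}^-(\Pi^1_n)$ | $\mathrm{DC}(\Pi^1_n)$ | $\mathrm{DC}(\mathbf\Pi^1_n)$ |
| $\omega$ | $\mathrm{AC}(\mathrm{OD})$ | $\mathrm{AC}(\mathrm{ROD})$ | | | $\mathrm{DC}(\mathrm{OD})$ |
| $\omega+1$ | | AC | | | DC |

Level 1 is omitted because $\mathsf E_1=\mathrm{DC}(\mathbf\Pi^1_1)$ is a theorem of ZF, by uniformization. The other evident variants are equivalent to entries of the table (Lemma 2.1).

By *the arrows* we mean the following implications, whenever both sides belong to $\mathfrak P$:

- $\mathsf X_n\Rightarrow\mathsf X_m$ for any kind $\mathsf X$ and $m<n$;
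- $\mathsf E_n\Rightarrow\mathsf D_n\Rightarrow\mathsf C_n\Rightarrow\mathsf A_n$ and $\mathsf E_n\Rightarrow\mathsf B_n\Rightarrow\mathsf A_n$;
- $\mathsf C_{n+1}\Rightarrow\mathsf D_n$ and $\mathsf D_{n+1}\Rightarrow\mathsf E_n$.

A set $T\subseteq\mathfrak P$ is *closed* if $X\in T$ implies $Y\in T$ for every arrow $X\Rightarrow Y$. A closed set meets each kind in an initial segment of levels, so it belongs to $L$. The arrows are provable in ZF, and our main result says that they are the only constraints.

**Theorem 1.1 (main theorem).** *There is a ccc forcing in $L$ whose generic extensions have the following property. For every closed $T\subseteq\mathfrak P$ there is an inner model $N_T$ of ZF such that, for all $X\in\mathfrak P$,*
$$N_T\models X\quad\text{iff}\quad X\in T.$$
*Each $N_T$ has the same cardinals and cofinalities as $L$. If $\mathrm{AC}\in T$, then $N_T$ satisfies countable choice for arbitrary sets.*

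**Corollary 1.2.** *If ZF is consistent, then a propositional combination of principles in $\mathfrak P$ is provable in ZF iff it is a tautological consequence of the arrows.* ∎

**Corollary 1.3.** *Let $n\ge2$ and $2\le k\le l\le m$ be finite. Each of the following holds in a cardinal-preserving model of ZF extending $L$:*

1. $\mathsf E_{n-1}\land\neg\mathsf A_n$;
2. $\mathrm{AC}(\mathrm{OD})\land\mathsf C_{n+1}\land\neg\mathsf B_n$;
3. $\mathrm{AC}\land\mathsf E_{n-1}\land\neg\mathsf C_n$;
4. $\mathrm{AC}\land\mathsf C_{n+1}\land\neg\mathsf E_n$;
5. $\mathrm{AC}\land\mathsf E_{n-1}\land\mathsf C_n\land\neg\mathsf D_n$;
6. $\mathrm{DC}(\mathrm{OD})\land\neg\mathrm{AC}$, *and also* $\mathrm{DC}(\mathrm{OD})\land\mathrm{AC}\land\neg\mathrm{DC}$;
7. $(\mathsf E_k\land\neg\mathsf C_{k+1})\land(\mathsf B_l\land\neg\mathsf B_{l+1})\land(\mathsf A_m\land\neg\mathsf A_{m+1})$.

*Proof.* Take for $T$ the closure of the set of positive conjuncts that belong to $\mathfrak P$. ∎

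## 2. Comments on the arrows

The next lemma is elementary, and most of it is in [10, §2]. Its proof uses only manipulations of quantifiers that need no choice. We write $(x)_i$ for the $i$-th real coded by $x$.

**Lemma 2.1 (ZF).**

(i) *For $1\le n<\omega$, none of $\mathrm{AC}(K)$, $\mathrm{DC}^-(K)$, $\mathrm{DC}(K)$ changes when $K=\Pi^1_n$ is replaced by $\Sigma^1_{n+1}$. The same holds for the boldface classes.*

(ii) *$\mathrm{DC}^-(K)\Leftrightarrow\mathrm{DC}(K)$ when $K$ is $\mathbf\Pi^1_n$, OD, ROD, or the class of all sets. Also $\mathrm{DC}(\mathrm{OD})\Leftrightarrow\mathrm{DC}(\mathrm{ROD})$.*

(iii) *All the arrows hold.*

*Proof.* (i) Replace $\exists z\,Q(x,y,z)$ by $Q((x)_0,(y)_0,(y)_1)$, and similarly for AC.

For (ii) and (iii), four observations suffice.

(a) Suppose that $P\subseteq\omega\times\mathcal N$ has domain $\omega$. Let $Q(x,y)$ say that $y$ codes a longer finite sequence of reals than $x$ does, and that its $i$-th term satisfies $P(i,\cdot)$ for every $i$. Then $Q$ is total, it is in the class of $P$, and any $Q$-path gives a choice function. So $\mathrm{DC}^-(K)\Rightarrow\mathrm{AC}(K)$.

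(b) Let $P$ be total, and suppose that the set $Z$ of reals at which no $P$-path starts is nonempty. Any $P$-successor of a member of $Z$ is in $Z$. Hence the relation
$$y\in Z\land(x\in Z\to P(x,y))$$
is total and has no path. If $P$ is $\Pi^1_n$, then $Z$ is $\Pi^1_{n+1}$ and this relation is $\Sigma^1_{n+2}$. By (i) we get $\mathsf C_{n+1}\Rightarrow\mathsf D_n$. The same argument gives $\mathrm{DC}^-(K)\Rightarrow\mathrm{DC}(K)$ for OD, ROD, and all sets.

(c) Let $P$ be a total $\mathbf\Pi^1_n$ relation, and let $Z$ consist of the codes of finite $P$-paths starting at $a$. The relation "$y\in Z$, and if $x\in Z$ then $y$ codes a proper extension of the path coded by $x$" is total and $\mathbf\Sigma^1_{n+1}$. Any path for it yields a $P$-path from $a$.

(d) Suppose that $R(p,\cdot,\cdot)$ is total for some real $p$. Consider the following total relation between pairs $(q,x)$ and $(q',y)$:
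$$q'=q\land(\exists z\,R(q,x,z)\to R(q,x,y)).$$
A path for it from $(p,a)$ gives an $R(p,\cdot,\cdot)$-path from $a$. The relation is $\Pi^1_{n+1}$ if $R$ is $\Pi^1_n$, and OD if $R$ is OD. So $\mathsf D_{n+1}\Rightarrow\mathsf E_n$ and $\mathrm{DC}(\mathrm{OD})\Rightarrow\mathrm{DC}(\mathrm{ROD})$. ∎

## 3. Further comments on Theorem 1.1

Levy [11] showed that $\mathsf A_2$ can fail, and Guzicki [4] that $\mathrm{AC}(\mathrm{OD})$ does not imply $\mathsf B_2$. Both collapse cardinals. Jensen [7] separated countable choice from dependent choice. Friedman, Gitman and Kanovei [2] obtained $\mathrm{AC}\land\neg\mathsf D_2$ by a finite-support tree iteration of Jensen's forcing [8]. Gitman [3] applied the same iteration to parameter-free schemes.

Results at arbitrary levels go back to Kanovei [9]. Wansner and Wontner [14] obtained $\mathsf E_{n-1}\land\neg\mathsf A_n$ together with a failure of choice for countable sets of reals.

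The closest work is that of Kanovei and Lyubetsky [10]. Their first main theorem gives, for each $n\ge2$, cardinal-preserving models of
$$\mathsf E_{n-1}\land\neg\mathsf A_n,\qquad \mathrm{AC}(\mathrm{OD})\land\mathsf D_n\land\neg\mathsf B_n,$$
$$\mathrm{AC}\land\mathsf E_{n-1}\land\neg\mathsf D_n,\qquad \mathrm{AC}\land\mathsf D_n\land\neg\mathsf E_n.$$
Items 1–4 of Corollary 1.3 imply these four statements, and items 2–4 are strictly stronger. The forcing of [10] is built for one value of $n$, whereas item 7 controls three unrelated levels at once.

We also answer four questions from the last section of [10].

- $\mathrm{DC}(\mathrm{OD})$ does not imply DC (item 6).
- $\mathrm{DC}^-(\Pi^1_n)$ does not imply $\mathrm{DC}(\Pi^1_n)$ for $n\ge2$ (item 5), although the boldface versions are equivalent.
- $\mathrm{DC}^-(\Pi^1_{n+1})$ does not imply $\mathrm{DC}^-(\mathbf\Pi^1_n)$ for $n\ge2$. It does not even imply $\mathrm{AC}(\mathbf\Pi^1_n)$ (item 2).
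- Finite-support iterations of Jensen forcing suffice for the first main theorem of [10].

## 4. The method and the structure of the paper

In [10, 14] higher levels are reached by Harrington's method [5], which builds a new, partially generic forcing for each level. We use only the level 2 forcing of [2]. It makes a forest of generic reals $\Pi^1_2$-definable, and we obtain the higher levels from the shape of the forest. Some nodes are *marked*, and the mark of a node of rank $r$ can be recognized by a $\Pi^1_r$ formula but not at lower levels.

This device adapts Marker's extensions [12] and the pairs of structures of Ash and Knight [1]. A related alternation of quantifiers over coded objects occurs in Hoffelner's work on uniformization [6]. Our ordinal tags are modelled on Steel's tagged trees [13]. Well-founded supports come from Jensen's model [7]. The support conditions of Section 7 and the use of disjoint copies in Section 13 follow [10], whose even and odd tuples play a role similar to our marked and unmarked nodes.

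Chapter II adds labels to the forcing of [2]. Chapter III defines the models and proves a transfer theorem, which tells which changes of marks and tags are invisible at a given level. Chapter IV derives Theorem 1.1.

# II. Labelled tree iterations

This chapter states the result that we import from [2] and derives the labelled version that we need.

## 5. Tree iterations of Jensen forcing

A *forest* is a set of nonempty finite sequences closed under nonempty initial segments. Its *roots* are the sequences of length 1. We write $u\subset v$ for proper extension and say that $v$ is *above* $u$. *Subforests* are also closed under nonempty initial segments.

In $L$, the paper [2] constructs iterations $J_0=\{1\}$, $J_{d+1}=J_d*\dot Q_d$. Each $\dot Q_d$ is forced to be a set of perfect subtrees of $2^{<\omega}$, ordered by inclusion, which contains $2^{<\omega}$ and is closed under the restrictions $\Theta\mapsto\Theta_\sigma$ to nodes $\sigma\in\Theta$. A filter $J_d$-generic over $L$ is determined by a $d$-tuple of points of $2^\omega$, called a *generic tuple*. We code tuples by reals.

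For a forest $S$, let $J(S)$ consist of the functions $p$ such that:

- $\operatorname{dom}p$ is a finite subforest of $S$;
- $p(u)\in J_{\operatorname{lh}u}$ for $u\in\operatorname{dom}p$;
- $p(u)=p(v)\restriction\operatorname{lh}u$ whenever $u\subset v\in\operatorname{dom}p$.

We put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q(u)\le p(u)$ for all $u\in\operatorname{dom}p$. A generic filter attaches a generic tuple $x_u$ to each $u\in S$, and $x_u\subset x_v$ whenever $u\subset v$. Let $F=\omega_1^{<\omega}\setminus\{\varnothing\}$, computed in $L$.

**Theorem 5.1 (Friedman, Gitman, Kanovei [2]).** *The forcing $J(F)$ is ccc in $L$. In any $J(F)$-generic extension of $L$, the generic tuples are exactly the $x_u$, $u\in F$. The set of generic tuples is defined there by a fixed parameter-free $\Pi^1_2$ formula $\mathrm{Gen}(x)$.*

In [2] the definability claim is applied inside a symmetric submodel, but its proof does not depend on the model. A tuple is generic iff it meets the antichains sealed at each stage of an $\omega_1$-recursion that is $\Delta_1$ over $L_{\omega_1}$. This is a $\Pi_1$ condition over the hereditarily countable sets.

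**Amalgamation.** Suppose that $q(u)\le p(u)$ for all $u\in\operatorname{dom}p\cap\operatorname{dom}q$. Then $p$ and $q$ are compatible. Indeed, for $u\in\operatorname{dom}p\setminus\operatorname{dom}q$, let $v$ be the longest initial segment of $u$ in $\operatorname{dom}q$, if there is one. Replace the first $\operatorname{lh}v$ terms of $p(u)$ by $q(v)$. Adding these values to $q$ gives a common extension, the *amalgam*.

## 6. Adding labels

Let $S$ be a forest with a labelling $\lambda:S\to\omega$. Let $\mathbb P(S)=\mathbb P(S,\lambda)$ consist of those $p\in J(S)$ such that, for each $u\in\operatorname{dom}p$, the last term of $p(u)$ is forced by the preceding terms to be a subtree of $(2^{<\omega})_{0^{\lambda(u)}1}$. Thus $\lambda(u)$ can be read from $x_u$.

The set $\mathbb P(S)$ is closed under amalgams. So for every subforest $s$, the forcing $\mathbb P(s)$ is a complete subforcing, with projection $p\mapsto p\restriction s$. Put $G\restriction s=G\cap\mathbb P(s)$. A label-preserving isomorphism $f$ of forests induces an isomorphism of the forcings, and we denote its action on conditions and names by $f$ too.

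**Lemma 6.1.** *Let $V\supseteq L$ be a model of ZFC containing a labelled forest $S$ and a subforest $s$. Let $G$ be $\mathbb P(S)$-generic over $V$. If $v\in S\setminus s$, then $x_v\notin V[G\restriction s]$.*

*Proof.* Let $w$ be the shortest initial segment of $v$ outside $s$. Suppose that $p$ forces the last real of $x_w$ to equal a $\mathbb P(s)$-name $\tau$. We may assume that $w\in\operatorname{dom}p$. Write $p(w)=b^\frown\dot\Theta$, and take $b'\le b$ forcing some $\sigma\in2^{<\omega}$ to be a splitting node of $\dot\Theta$.

For $e=0,1$, let $p_e$ be the amalgam of $p$ with the condition on the initial segments of $w$ whose value at $w$ is $b'^\frown\dot\Theta_{\sigma^\frown e}$. Then $p_0\restriction s=p_1\restriction s$. An extension of $p_0\restriction s$ in $\mathbb P(s)$ deciding $\tau(\operatorname{lh}\sigma)$ is compatible with both $p_0$ and $p_1$. But these force different values of $\tau(\operatorname{lh}\sigma)$, a contradiction. ∎

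**Theorem 6.2.** *In $L$, let $S$ be a labelled forest of size at most $\aleph_1$. Then $\mathbb P(S)$ is ccc. If $G$ is $\mathbb P(S)$-generic over $L$, then $\mathrm{Gen}$ defines $\{x_u:u\in S\}$ in $L[G]$, and $x_u\subseteq x_v$ iff $u\subseteq v$.*

*Proof.* Ignoring labels, $S$ is isomorphic to a subforest of $F$. If $p,q\in\mathbb P(S)$ have a common extension in $J(F)$, then its restriction to $\operatorname{dom}p\cup\operatorname{dom}q$ lies in $\mathbb P(S)$. This gives the ccc. The last claim follows from Lemma 6.1, applied to the initial segments of $v$.

Let $\mathcal D$ be the set of $p\in J(F)$ that belong to $\mathbb P(\operatorname{dom}p,\mu_p)$ for some labelling $\mu_p$ of $\operatorname{dom}p$. This labelling is unique. The set $\mathcal D$ is dense: strengthen the last term at each node in turn, and amalgamate. The map $p\mapsto\mu_p$ is a projection onto the poset of labellings of finite subforests of $F$, because new nodes can be added with any labels.

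Hence a $J(F)$-generic filter $H$ yields a Cohen generic labelling $\mu$ of $F$, and $H\cap\mathcal D$ is generic over $L[\mu]$ for the quotient $\mathbb P(F,\mu)$. Under $\mu$, every label occurs $\aleph_1$ times among the roots and among the children of each node.

Now fix $p\in\mathbb P(S)$. Choose an isomorphism $e_0$ of $\operatorname{dom}p$ onto a subforest of $F$, and a generic $H$ containing $e_0p$. In $L[\mu]$, extend $e_0$ to a label-preserving isomorphism $e$ of $S$ onto a subforest of $(F,\mu)$. Pulling $(H\cap\mathcal D)\restriction e[S]$ back along $e$ gives a $\mathbb P(S)$-generic filter $G\ni p$ with $x^G_u=x^H_{e(u)}$.

By Theorem 5.1 and Shoenfield absoluteness, a real of $L[G]$ satisfies Gen iff it is some $x^H_v$. By Lemma 6.1 with $V=L[\mu]$, we have $x_v^H\in L[G]$ only when $v\in e[S]$. So no condition $p$ forces the claim about Gen to fail. ∎

# III. Choiceless subextensions

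To each principle $X$ we attach a forest $S_X$. Its presence will destroy $X$ and the principles above $X$ in the order given by the arrows, and nothing else.

## 7. The forest and its supports

**We argue in $L$ in this section.** Let $X\in\mathfrak P$ have level $n$. The *component* $S_X$ is said to have the same kind and level as $X$. The *type* of a node of $S_X$ consists of $X$ and the following data.

- The node is either a *main* node or a *test* node.
- It is either *marked* or *unmarked*.
- It has a *rank*. A main node of length $d$ has rank $n$ if $n\ne\omega$, and rank $d+1$ if $n=\omega$.
- If it is a main node, it has a *tag*. The tag $\infty$ is always available. For finite $n$ there are further tags: the natural numbers in $S_{\mathsf B_n}$, the countable ordinals in $S_{\mathsf E_n}$, and one symbol $*$ in $S_{\mathsf D_n}$.

The types obey three rules.

**(R1)** Roots are main nodes, marked or not, with any available tag.

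**(R2)** Exactly the main nodes have main children, marked or not. If the parent has tag $\infty$ or $*$, the child has the same tag. If the parent has an ordinal tag $h$, the child has an ordinal tag $h'\le h$, and $h'<h$ if the child is marked.

**(R3)** Exactly the nodes of finite rank $r\ge3$ have test children, and these have rank $r-1$. A test child may always be unmarked. It may be marked only if the parent is unmarked.

Let $S_X$ be the forest in which every type permitted by the rules occurs exactly $\aleph_1$ times among the roots, and among the children of each node. The *label* of a node is an integer coding $X$, the rank, whether the node is main or test, and, **for rank 2 only**, whether it is marked. Tags are not part of labels.

The forcing for Theorem 1.1 is $\mathbb P(S^*)$, where $S^*$ is the disjoint union of all the $S_X$. It is ccc by Theorem 6.2. **From now on we fix a closed set $T$** and put
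$$S=\bigcup_{X\notin T}S_X.$$
"Component" will mean a component of $S$.

A node is *critical* if it is a marked main node with tag $\infty$. A *chain* is a set of nodes linearly ordered by $\subset$. A set $Y\subseteq S$ is *thin* if the following holds in each component, according to its kind.

- Kind $\mathsf A$: the chains of critical nodes in $Y$ have bounded finite size.
- Kind $\mathsf B$: for each root $w$, the chains of critical nodes $u\supseteq w$ in $Y$ have bounded finite size. The bound may depend on $w$.
- Kinds $\mathsf C,\mathsf D,\mathsf E$: there is no infinite chain of critical nodes in $Y$.

The thin sets form an ideal containing the finite sets. A *support* is a thin countable subforest of $S$. Thus supports belong to $L$, and they are closed under finite unions.

For a level $n$, let $Y_n$ be the set of critical nodes of rank $\le n$ in components of level $>n$. Such nodes exist only if $n$ is finite and the component has level $\omega$. They then have length $<n$. So $Y_n$ is thin.

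## 8. The models and maps of supports

Let $G$ be the restriction to $S$ of a filter $\mathbb P(S^*)$-generic over $L$. Define
$$R=\bigcup_{s\text{ a support}}\mathcal N\cap L[G\restriction s],\qquad W=\{x_u:u\in S\text{ is marked and has rank }\omega+1\},$$
and let $N=N_T=L(R,W)$. This is an inner model of ZF containing every $x_u$, $u\in S$. Each element of $N$ is definable in $N$ from $R$, $W$, ordinals, and a member of $R$.

We define *$n$-formulas* as follows. All of them may contain real parameters, and all are evaluated in $N$.

- For finite $n\ge2$, they are the $\Pi^1_n$ formulas.
- For $n=\omega$, they are the $\in$-formulas with ordinal parameters.
- For $n=\omega+1$, they are the $\in$-formulas with ordinals, $R$ and $W$ as parameters.

A formula is *over $s$* if its real parameters are given by $\mathbb P(s)$-names. We write $p\Vdash\varphi$ when $p$ forces, in $\mathbb P(S)$, that $\varphi$ holds in $N$.

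**Definition 8.1.** A *map* is a label-preserving isomorphism $f:s\to s'$ between supports, with $f\in L$.

- It is an *$n$-map* if it preserves the marks of all nodes of rank $\le n$ and the tags in all components of level $<n$.
- It is *$n$-correct* if $p\Vdash\varphi$ implies $fp\Vdash f\varphi$ for all $p\in\mathbb P(s)$ and all $n$-formulas $\varphi$ over $s$.

Every map is a 2-map, and the inverse of an $n$-map is an $n$-map. For $n\ge\omega+1$ the $n$-maps are the type-preserving maps. A composition of $n$-correct maps is $n$-correct.

**Extending maps.** Let $f$ be a map with domain $s$, and let $t\supseteq s$ be a support. Call the nodes of $t\setminus s$ *new*. Working in $L$, assign to each $u\in s$ the type of $f(u)$, and to each new node some type with the same label as its own.

If this assignment obeys (R1)–(R3), then $f$ extends to an isomorphism $g\in L$ from $t$ onto a subforest with the assigned types. We can make $g[t\setminus s]$ avoid any given countable set in $L$, since each permitted type occurs $\aleph_1$ times. If $g[t]$ is thin, then $g$ is a map.

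In particular, when $f$ is the identity and all types are kept, we call $g[t]$ a *copy of $t$ over $s$*.

**Lemma 8.2 (unmarking).** *Let $n$ be a level, $f$ an $(n+1)$-map with domain $s$, and $t\supseteq s$ a support. Then $f$ extends to an $n$-map $g$ with domain $t$ such that:*

(a) *$g$ preserves types in the components of level $\le n$;*

(b) *in the other components, all critical nodes of $g[t\setminus s]$ belong to $Y_n$.*

*The set $g[t\setminus s]$ can be made to avoid any given countable set in $L$.*

*Proof.* In components of level $\le n$, the map $f$ preserves types, and we keep the types of the new nodes.

In the other components, new nodes of rank $\le n$ keep their marks, and new nodes of rank $>n$ become unmarked. A new root keeps its tag. Any other new main node receives the tag assigned to its parent.

We check the rules in these components. A new main node can remain marked only in a component of level $\omega$, where all tags are $\infty$. So (R2) holds. A new test node that remains marked has rank $\le n$. Its parent is unmarked and has rank $\le n+1$. This parent stays unmarked, since $f$ is an $(n+1)$-map and we never add a mark to a new node. So (R3) holds.

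The resulting $g$ satisfies (a) and (b). Its image is thin by (a), (b), and the thinness of $f[s]\cup Y_n$. ∎

## 9. The transfer theorem

We prove that $n$-maps are $n$-correct, beginning with the infinite levels.

**Lemma 9.1.** *For $n=\omega$ and $n=\omega+1$, every $n$-map is $n$-correct.*

*Proof.* An $\omega$-map $f:s\to s'$ preserves types, except possibly for marks of nodes of rank $\omega+1$. Those marks do not affect which children a node may have. So for $u\in s$ we can match the children of $u$ outside $s$ with the children of $f(u)$ outside $s'$, type by type. The same goes for the roots outside $s$ and $s'$. Continuing upwards, we extend $f$ to a label-preserving automorphism $\pi\in L$ of $S$ that preserves types outside $s$.

If $t$ is a support, then $\pi[t]\subseteq s'\cup\pi[t\setminus s]$ is thin. The same applies to $\pi^{-1}$. So $\pi$ permutes the supports.

Let $G'=\pi G$. Then $x^{G'}_{\pi u}=x^G_u$, and $G$ and $G'$ give the same set $R$. The symmetric difference of the two sets $W$ is
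$$\{x^G_u: u\in s\text{ and exactly one of }u,f(u)\text{ is marked}\}.$$
It is coded by a member of $R$, and it is empty if $f$ preserves types. Thus $G$ and $G'$ give the same model $N$, and also the same $W$ when $f$ is an $(\omega+1)$-map.

Finally, $p\in G$ iff $fp\in G'$, and $(f\tau)^{G'}=\tau^G$ for $\mathbb P(s)$-names $\tau$. The lemma follows. ∎

**Lemma 9.2.** *Let $s$ be a support.*

(i) *If $\varphi$ is an $(\omega+1)$-formula over $s$ and $p\Vdash\varphi$, then $p\restriction s\Vdash\varphi$.*

(ii) *If a pointset $Z$ is defined in $N$ by an $(\omega+1)$-formula with real parameters in $L[G\restriction s]$, then $Z\cap L[G\restriction s]\in L[G\restriction s]$.*

(iii) *The set of reals of $N$ is $R$.*

*Proof.* (i) Suppose that $q\le p\restriction s$ forces $\neg\varphi$. Let $g$ take $s\cup\operatorname{dom}p$ to a copy over $s$ whose new nodes avoid $\operatorname{dom}q$. By Lemma 9.1, $gp\Vdash\varphi$. But $gp$ and $q$ are compatible by amalgamation.

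(ii) By (i), membership in $Z$ of the values of $\mathbb P(s)$-names is decided by $G\restriction s$ and the forcing relation, which is definable in $L$.

(iii) Apply (ii) to the graph of a real of $N$, viewed as a subset of $\omega^2$. ∎

Formulas of lower levels are in particular $(\omega+1)$-formulas, so Lemma 9.2 applies to them too.

**Lemma 9.3.** *Let $2\le n<\omega$ and let $f:s\to s'$ be a map. Suppose that for every support $t\supseteq s'$, the map $f^{-1}$ extends to an $n$-correct map with domain $t$. Then $f$ is $(n+1)$-correct.*

*Proof.* Let $p\in\mathbb P(s)$ force $\forall y\,\neg\psi(y)$, where $\psi$ is a $\Pi^1_n$ formula over $s$. Suppose that $fp$ does not force $\forall y\,\neg(f\psi)(y)$. By Lemma 9.2(iii), there are a support $t\supseteq s'$, a condition $q\le fp$ in $\mathbb P(t)$, and a $\mathbb P(t)$-name $\sigma$ for a real such that $q\Vdash(f\psi)(\sigma)$.

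Let $g\supseteq f^{-1}$ be $n$-correct with domain $t$. Then $gq\le p$ and $gq\Vdash\psi(g\sigma)$, a contradiction. ∎

**Theorem 9.4 (the transfer theorem).** *For every level $n$, each $n$-map is $n$-correct.*

*Proof.* By Lemma 9.1 it remains to treat finite $n$. A $\Pi^1_2$ formula over $s$ holds in $N$ iff it holds in $L[G\restriction s]$, by Shoenfield absoluteness. A map $f:s\to s'$ induces an isomorphism of $\mathbb P(s)$ onto $\mathbb P(s')$, so it is 2-correct.

If $f$ is an $(n+1)$-map, then so is $f^{-1}$. By Lemma 8.2, $f^{-1}$ extends to an $n$-map on any larger support. Apply the inductive hypothesis and Lemma 9.3. ∎

## 10. The retagging lemma

Replacing the tag $\infty$ by ordinals turns out to be correct one level higher than Theorem 9.4 guarantees. This is what keeps $\mathsf C_{n+1}$ true while $\mathsf B_n$ or $\mathsf E_n$ fails.

**Lemma 10.1.** *Let $2\le n<\omega$, and let $\mathcal K$ be a set of components among those of $\mathsf B_{n-1},\mathsf E_{n-1},\mathsf B_n,\mathsf D_n,\mathsf E_n$. Let $t$ be a support, and let $t_\infty$ be the set of nodes of $t$ that lie in a component from $\mathcal K$ and whose root has tag $\infty$.*

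*Then there is an $n$-correct map $g$ with domain $t$, equal to the identity on $t\setminus t_\infty$, such that no node of $g[t]$ in a component from $\mathcal K$ has tag $\infty$.*

*Proof.* Keep all marks. In the component of $\mathsf D_n$, change $\infty$ to $*$. In the components of kinds $\mathsf B$ and $\mathsf E$ from $\mathcal K$, give a main node $u\in t_\infty$ the tag
$$\rho(u)=\sup\{\rho(v)+1: u\subset v\in t,\ v\text{ critical}\}.$$
Since $t$ is thin and countable, $\rho(u)$ is a well-defined countable ordinal, and it is finite for kind $\mathsf B$. If $v$ is a main child of $u$, then $\rho(v)\le\rho(u)$, strictly so if $v$ is marked. Thus the rules hold, and we obtain a map $g$.

If $\mathcal K$ has no component of level $n-1$, then $g$ is an $n$-map and we are done by Theorem 9.4. Otherwise $n\ge3$. By Lemma 9.3 and Theorem 9.4, it suffices to extend $g^{-1}$ to an $(n-1)$-map on a given support $t'\supseteq g[t]$. This can be done separately in each component.

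Outside the components of level $n-1$ from $\mathcal K$, the map $g^{-1}$ is an $n$-map, and Lemma 8.2 applies.

In a component of level $n-1$ from $\mathcal K$, keep all marks. Assign the tag $\infty$ to every main node of $t'$ whose root is in $g[t_\infty]$, and keep the remaining tags. The rules hold.

It remains to check thinness, which for kinds $\mathsf B$ and $\mathsf E$ is a condition on each root separately. Let $w\in g[t_\infty]$ be a root, with ordinal tag $h$. Along a chain of marked main nodes $u\supseteq w$ in $t'$, the original tags strictly decrease. So such chains are finite, and they have size at most $h+1$ if $h$ is finite. At the other roots the types are unchanged. Thus the image is thin.

An $(n-1)$-map need not preserve tags in components of level $n-1$, so the extension is an $(n-1)$-map. ∎

# IV. Proof of the main theorem

We first show that the principles outside $T$ fail in $N$, and then that those in $T$ hold.

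## 11. Violation of Choice

**Lemma 11.1.** *Let $X\notin T$ have level $n$. The set $M_X=\{x_u:u\text{ is a marked main node of }S_X\}$ belongs to $N$. In $N$ it is $\Pi^1_n$ if $n$ is finite, and OD if $n=\omega$.*

*Proof.* By Theorem 6.2 and Shoenfield absoluteness, Gen defines $\{x_u:u\in S\}$ in $N$. Labels and the order of nodes are read arithmetically from the tuples. For finite $r$, let $M^r$ be the set of all $x_u$ such that $u$ is marked and has rank $r$.

The set $M^2$ is $\Pi^1_2$, since marks of rank 2 are part of labels. For $r\ge3$, rule (R3) shows that $x\in M^r$ iff the following two conditions hold:

- $\mathrm{Gen}(x)$, and the label of $x$ indicates rank $r$;
- no one-term extension of $x$ labelled as a test node belongs to $M^{r-1}$.

By induction $M^r$ is $\Pi^1_r$ in $N$. The same recursion defines the sequence $\langle M^r\rangle_{2\le r<\omega}$ in $N$ without parameters. This covers $n\le\omega$. For $n=\omega+1$, use $W$. ∎

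**Theorem 11.2.** *Every $X\notin T$ fails in $N$.*

*Proof.* By Lemmas 9.2(iii) and 6.1:

$(*)$ if a sequence $\langle x_{u_i}\rangle_{i<\omega}$ belongs to $N$, then all the $u_i$ lie in one support.

Let $n$ be the level of $X$, and fix a marked root $w$ of $S_X$ with tag $\infty$. Put $M=M_X$ for kinds $\mathsf A,\mathsf C,\mathsf D$, and $M=\{x\in M_X:x_w\subseteq x\}$ for kinds $\mathsf B,\mathsf E$. By (R2), each member of $M$ has a proper extension in $M$. Except for kind $\mathsf D$, all members of $M$ come from critical nodes.

*Kinds $\mathsf A$ and $\mathsf B$.* Let $P(k,y)$ say that $y$ codes a $\subset$-increasing sequence of $k$ members of $M$. Then $\operatorname{dom}P=\omega$, and by Lemma 11.1 the set $P$ belongs to the class in $X$. By $(*)$, a choice function in $N$ would put arbitrarily large chains of critical nodes of $S_X$ into one support. For kind $\mathsf B$ they would all have the root $w$. This contradicts thinness.

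*Kinds $\mathsf C,\mathsf D,\mathsf E$.* The relation
$$Q(x,y)\iff y\in M\land(x\in M\to x\subset y)$$
is total. For finite $n$ it is $\Sigma^1_{n+1}$, with the parameter $x_w$ for kind $\mathsf E$. For $n=\omega$ it is ROD.

For kinds $\mathsf C$ and $\mathsf E$, any $Q$-path yields an infinite chain of critical nodes. For kind $\mathsf D$, so does any $Q$-path starting at $x_w$. By $(*)$, no such path is in $N$. By Lemma 2.1, $X$ fails. ∎

## 12. Moving witnesses

Since $T$ is closed, a principle of level $n$ in $T$ restricts the components of level $\le n$ as follows.

| member of $T$ | possible components of level $\le n$ |
|---|---|
| $\mathsf A_n$ | those of kinds $\mathsf B,\mathsf C,\mathsf D,\mathsf E$ |
| $\mathsf B_n$ | those of kinds $\mathsf C,\mathsf D,\mathsf E$ |
| $\mathsf C_n$ | those of $\mathsf B_{n-1},\mathsf E_{n-1},\mathsf B_n,\mathsf D_n,\mathsf E_n$ |
| $\mathsf D_n$ | those of $\mathsf B_n,\mathsf E_n$ |
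| $\mathsf E_n$ | none |

The next lemma turns correct maps into witnesses in the given model.

**Lemma 12.1.** *Let $s\subseteq t$ be supports. Let $\varphi(y)$ be an $n$-formula with real parameters in $L[G\restriction s]$, true of some real in $L[G\restriction t]$.*

(i) *Let $\langle g_j\rangle_{j<\omega}\in L$ be a sequence of $n$-correct maps with domain $t$, equal to the identity on $s$, such that the sets $g_j[t\setminus s]$ are pairwise disjoint. Then for some $j$, the formula $\varphi$ is true of a real in $L[G\restriction g_j[t]]$.*

(ii) *Let $g$ be an $n$-correct map with domain $t$, equal to the identity on $s$. Then $\varphi$ is true of a real in $L[G\restriction t']$ for some copy $t'$ of $g[t]$ over $s$.*

*Proof.* (i) By Lemma 9.2(i), some $q\in G\restriction t$ forces $\varphi(\sigma)$, where $\sigma$ is a $\mathbb P(t)$-name and the parameters are given by $\mathbb P(s)$-names. Then $g_jq\Vdash\varphi(g_j\sigma)$ for all $j$.

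Given $r\le q\restriction s$, pick $j$ such that $g_j[t\setminus s]$ misses the finite set $\operatorname{dom}r$. By amalgamation, $r$ is compatible with $g_jq$. So $\{g_jq:j<\omega\}$ is predense below $q\restriction s$, and some $g_jq$ belongs to $G$.

(ii) Compose $g$ with type-preserving maps onto $\omega$ copies of $g[t]$ over $s$ that are pairwise disjoint outside $s$. Then apply (i). ∎

## 13. Verification of countable Choice

**Theorem 13.1.** *If $X\in T$ has kind $\mathsf A$ or $\mathsf B$, then $X$ holds in $N$.*

*Proof.* Let $n$ be the level of $X$, and let $P\subseteq\omega\times\mathcal N$ be an instance of $X$ in $N$. Then $P$ is defined by an $n$-formula with real parameters in $L[G\restriction s]$ for some support $s$. For kind $\mathsf A$ we take $s=\varnothing$.

In $L[G]$, choose supports $t_k\supseteq s$ such that $P(k,y)$ holds for some $y\in L[G\restriction t_k]$. By the ccc, all $t_k$ belong to a family $\mathcal T\in L$ of supports containing $s$, with $\mathcal T$ countable in $L$.

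In $L$, apply Lemma 8.2 to the identity on $s$. We obtain $n$-maps $g_{t,j}$ with domain $t$, for $t\in\mathcal T$ and $j<\omega$, such that all the sets $g_{t,j}[t\setminus s]$ are pairwise disjoint. Let $s^*$ be the union of their images.

We claim that $s^*$ is a support. In components of level $>n$, its critical nodes lie in the thin set $s\cup Y_n$.

Consider the components of level $\le n$. The images are subforests, and any two of them meet exactly in $s$. So every chain in $s^*$ lies in a single image. This settles the components of kinds $\mathsf C,\mathsf D,\mathsf E$. By the table, the only other possibility is a component of kind $\mathsf B$ when $X$ has kind $\mathsf A$. Then $s=\varnothing$, so all nodes of $s^*$ with a given root lie in a single image, which is thin. The claim is proved.

By Theorem 9.4 and Lemma 12.1(i), every $k$ has a $P$-witness in $L[G\restriction s^*]$. By Lemma 9.2(ii), the set $P\cap L[G\restriction s^*]$ belongs to this model of ZFC. A choice function for it is coded by a member of $R$, so it belongs to $N$. ∎

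## 14. Verification of dependent Choice

**Lemma 14.1.** *Let $n$ be a level, and let $\mathcal K$ be the set of components of level $\le n$. Assume that $\mathcal K$ is empty, or that $n$ is finite and $\mathcal K$ is as in Lemma 10.1. Let $s_0$ be a support with no node of tag $\infty$ in a component from $\mathcal K$.*

*Let $P$ be a relation, total in $N$, defined by an $n$-formula with real parameters in $L[G\restriction s_0]$. Then every real $a\in L[G\restriction s_0]$ starts a $P$-path in $N$.*

*Proof.* Let $U\in L$ consist of:

- the nodes in components from $\mathcal K$ whose root has a tag other than $\infty$;
- the nodes $u$ in the other components such that every critical $v\subseteq u$ belongs to $s_0\cup Y_n$.

Then $U$ is a thin subforest containing $s_0$. So every countable subforest of $U$ in $L$ is a support.

*Claim.* If $s$ is a support with $s_0\subseteq s\subseteq U$, and $x$ is a real in $L[G\restriction s]$, then there are a support $s'$ with $s\subseteq s'\subseteq U$ and a real $y\in L[G\restriction s']$ with $P(x,y)$.

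Indeed, $P(x,\cdot)$ has a witness in $L[G\restriction t]$ for some support $t\supseteq s$. Apply Lemma 8.2 to the identity on $s$. In the components outside $\mathcal K$, the image of $t$ is then contained in $U$. If $\mathcal K\neq\varnothing$, apply Lemma 10.1 to this image. That second map fixes $s$ and the components outside $\mathcal K$.

The composition $g$ is $n$-correct, it is the identity on $s$, and $g[t]\subseteq U$. Every copy of $g[t]$ over $s$ is also contained in $U$. So the claim follows from Lemma 12.1(ii).

Iterating the claim in $L[G]$, we get supports $s_k\subseteq U$ and a $P$-path from $a$ whose $k$-th term is in $L[G\restriction s_k]$. By the ccc, $\bigcup_k s_k$ is contained in a support $s^*\subseteq U$.

By Lemma 9.2(ii), the tree of finite $P$-paths from $a$ with terms in $L[G\restriction s^*]$ belongs to $L[G\restriction s^*]$. It is ill-founded in $L[G]$, so it has an infinite branch in $L[G\restriction s^*]$. This branch gives a $P$-path in $N$. ∎

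**Theorem 14.2.** *If $X\in T$ has kind $\mathsf C$, $\mathsf D$ or $\mathsf E$, then $X$ holds in $N$.*

*Proof.* Let $n$ be the level of $X$. We use the table in Section 12.

*Kind $\mathsf E$.* Here $\mathcal K=\varnothing$. Apply Lemma 14.1 with a support $s_0$ such that $L[G\restriction s_0]$ contains the real parameters and the starting point.

*Kind $\mathsf C$.* Apply Lemma 14.1 with $s_0=\varnothing$ and any constructible starting point.

*Kind $\mathsf D$.* Let $P$ be a total $\Pi^1_n$ relation in $N$. The statement that no $P$-path starts at $a$ is expressed by the parameter-free $\Pi^1_{n+1}$ formula
$$\psi(a):\quad\forall z\,\big((z)_0=a\to\exists k\,\neg P((z)_k,(z)_{k+1})\big).$$
Suppose that $\psi(a)$ holds, with $a\in L[G\restriction t]$ for a support $t$.

The set $\mathcal K$ contains at most the components of $\mathsf B_n$ and $\mathsf E_n$. So Lemma 10.1 applies to $\mathcal K$ **with $n+1$ in place of $n$**. It gives an $(n+1)$-correct map $g$ with domain $t$ whose image has no tag $\infty$ in the components from $\mathcal K$.

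By Lemma 12.1(ii) with $s=\varnothing$, the formula $\psi$ holds of some $a'\in L[G\restriction s_0]$, where $s_0$ is a copy of $g[t]$. This contradicts Lemma 14.1. ∎

*Proof of Theorem 1.1, finalization.* By Theorems 11.2, 13.1 and 14.2, the principles true in $N_T$ are exactly those in $T$. The model lies between $L$ and a ccc extension of $L$, so it has the same cardinals and cofinalities as $L$.

Finally, let $\mathrm{AC}\in T$, and let $\langle Z_k\rangle_{k<\omega}\in N$ be a sequence of nonempty sets. In $N$ there are an ordinal $\theta$ and a function $\Phi$ on $\theta\times R$ whose range contains $\bigcup_kZ_k$. By AC, choose reals $y_k$ such that $\Phi(\alpha,y_k)\in Z_k$ for some $\alpha$. Taking the least such $\alpha$ for each $k$ gives a choice function. ∎

# V. Final remarks and questions

## 15. Remarks and questions

The principles of finite level can be read as schemes of second order arithmetic $\mathrm{PA}_2$, with full Comprehension. The proofs of the arrows between them go through in $\mathrm{PA}_2$. The reals of $N_T$ form a $\beta$-model of $\mathrm{PA}_2$ satisfying exactly those schemes that belong to $T$. So the classification of the finite levels holds over $\mathrm{PA}_2$ as well.

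We have not treated the second main theorem of [10], which concerns models where Comprehension itself fails. Two further questions remain.

**Problem 15.1.** Can the consistency of each closed pattern of schemes with $\mathrm{PA}_2$ be derived from the consistency of $\mathrm{PA}_2$ alone?

**Problem 15.2.** What is the complete system of implications when the non-uniform principles of [14], such as choice for sequences of countable sets of reals, are added to $\mathfrak P$?
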